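\documentclass[12pt, twoside]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[a4paper, total={14.5cm, 23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}

\title[Products of projective spaces via rounding]{Products of projective spaces \\ via rounding of nef decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Enwright, Filipazzi, Gongyo, Moraga, Svaldi, Wang, and Watanabe that characterizes products of projective spaces by nef decompositions of the anti-log canonical class. The coefficients of such a decomposition satisfy an inequality even after being rounded up. In the extremal case, we apply this inequality a second time, to a small perturbation of the boundary, and read off the whole Hilbert polynomial. We also obtain the bound by twice the dimension without the canonical bundle formula.
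\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this note are complex.

By a theorem of Kobayashi and Ochiai \cite{KO73}, projective space is the only smooth Fano variety whose index exceeds its dimension. Mukai \cite{Muk88} conjectured a similar description of the powers of a projective space in terms of the index and the Picard number. To include products whose factors have different dimensions, Gongyo \cite{Gon23} proposed to count the summands in a decomposition of $-K_X$ into nef line bundles.

For a klt Fano variety $X$, the \emph{total index} $\tau_X$ is the supremum of $\sum m_i$ over all expressions $-K_X\equiv\sum m_iM_i$ with $m_i\in\mathbb Q_{>0}$ and with $M_i\not\equiv0$ nef and Cartier. The \emph{nef complexity} is $c_X=\dim X+\rho(X)-\tau_X$. Gongyo's Mukai-type conjecture predicts that $c_X\geq0$, with equality only for products of projective spaces. Enwright, Filipazzi, Gongyo, Moraga, Svaldi, Wang, and Watanabe proved it in the following stronger form, which is the statement that we reprove.

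\begin{theorem}[{\cite[Theorems 1.4 and 4.2]{EFG25}}]\label{thm:main}
Let $(X,\Delta+M)$ be a projective generalized klt pair of dimension $n\geq1$ such that $K_X+\Delta+M\equiv0$ and $\Delta+M$ is big. Suppose that $M=\sum_{i=1}^km_iM_i$, where the $m_i$ are positive real numbers and the $M_i\not\equiv0$ are nef Cartier divisors on $X$. Let $\sigma\leq\rho(X)$ be the dimension of the span of the numerical classes of the $M_i$. Then
\begin{enumerate}
\item $\sum m_i\leq n+\sigma$; and
\item $\sum m_i\leq 2n$.
\end{enumerate}
If equality holds in either of these, then $\sigma\leq n$, the variety $X$ is a product of $\sigma$ projective spaces, $\Delta=0$, and each $M_i$ is linearly equivalent to the pullback of a hyperplane from one factor.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.5]{EFG25}}]\label{cor:fano}
A klt Fano variety $X$ has $c_X\geq0$, and it is a product of projective spaces if $c_X=0$.
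\end{corollary}

The proof in \cite{EFG25} is an induction along a fibration. It uses consequences of the minimal model program \cite{BCHM10}, the canonical bundle formula to pass to the base, and Ambro's results on fibrations with trivial moduli part \cite{Amb05} to split the fibration.

The work closest to ours is that of Watanabe \cite{Wat26}, who reproves Corollary~\ref{cor:fano} and goes on to classify the klt Fano varieties with $c_X<2$. He makes the summands linearly independent by linear programming, rounds their coefficients, and takes finite differences of a Hilbert polynomial that vanishes on a box minus a corner. This gives $c_X\geq0$ very quickly. His route from there to product splittings, laid out in \cite[\S1.2]{Wat26}, runs through mixed intersection numbers and the discrete convexity of their support, which comes from the theory of Lorentzian polynomials \cite{BH20}. His main theorem concerns the case where $\Delta=0$ and $-K_X$ is ample, and it does not include~(2).

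\medskip

Our main observation is that, once a boundary is allowed, the equality case follows from the inequality. Watanabe's counting argument works for pairs, and it gives
\begin{equation}\label{eq:rounded}
\sum_{i=1}^k\lceil m_i\rceil\leq n+k .
\end{equation}
In the extremal case we may assume that the $m_i$ are integers and that \eqref{eq:rounded} is an equality. If $D\sim\sum t_iM_i$ is effective, we move $\epsilon D$ into the boundary, which replaces $m_i$ by $m_i-\epsilon t_i$. For small $\epsilon$, no round-up decreases, and the $i$-th one increases if $t_i<0$. So \eqref{eq:rounded} forces all $t_i\geq0$. This yields $n$ linear factors of the Hilbert polynomial, which is therefore that of a product of projective spaces.

In this way, (1) and its equality case, which already contain \cite[Theorem 1.4]{EFG25}, are proved with no induction on the dimension, no canonical bundle formula, and no analysis of mixed intersections. The substantial inputs are Kawamata--Viehweg vanishing, the basepoint-free theorem, and the classical description of polarized varieties of degree one.

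For (2) we keep from \cite{EFG25} the idea of dividing the summands between the base and the fiber of a contraction. We replace the canonical bundle formula by one application of vanishing over a curve, and we reduce the equality case to that of~(1).

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} restates the hypotheses and lists the results that we quote. Section~\ref{sec:rounded} contains the inequality \eqref{eq:rounded}. Parts (1) and (2) of Theorem~\ref{thm:main}, each with its equality case, are proved in Sections~\ref{sec:main} and~\ref{sec:2n} respectively.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows \cite{KM98}, except that boundaries are effective $\RR$-divisors. We never assume $\mathbb Q$-factoriality. An $\RR$-divisor is \emph{big} if it is $\RR$-linearly equivalent to the sum of an ample $\RR$-Cartier divisor and an effective $\RR$-divisor. A \emph{contraction} is a morphism $f\colon X\to Y$ of normal projective varieties with $f_*\OO_X=\OO_Y$.

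\subsubsection*{Nef decompositions}
A normal projective variety $X$ is \emph{of Fano type} if there is a klt pair $(X,\Gamma)$ with $-(K_X+\Gamma)$ ample.

\begin{definition}\label{def:dec}
Let $(X,\Delta)$ be a klt pair with $X$ of Fano type and $\dim X\geq1$. A \emph{nef decomposition} of $(X,\Delta)$ is an expression
\[
-(K_X+\Delta)\equiv\sum_{i=1}^km_iM_i
\]
with $m_i\in\RR_{>0}$ and with $M_i\not\equiv0$ nef and Cartier. Its \emph{weight} is $\sum m_i$. Its \emph{rank} is the dimension of the span of the numerical classes of the $M_i$.
\end{definition}

The klt condition is open, as one sees on a log resolution: if $(X,\Delta)$ is klt, $D$ is $\RR$-Cartier, and $\Delta+\epsilon D\geq0$ for $0<\epsilon\ll1$, then $(X,\Delta+\epsilon D)$ is klt for $0<\epsilon\ll1$. This gives the following standard translation, cf.\ \cite[Lemma 2.7]{EFG25}.

\begin{lemma}\label{lem:translate}
In the setting of Theorem~\ref{thm:main}, $\sum m_iM_i$ is a nef decomposition of $(X,\Delta)$.
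\end{lemma}

\begin{proof}
As $M$ is $\RR$-Cartier, so is $K_X+\Delta$. The log discrepancies of $(X,\Delta)$ equal the generalized ones of $(X,\Delta+M)$ if the nef part descends to $X$. In general they are at least as large, by the negativity lemma. So $(X,\Delta)$ is klt.

Write $\Delta+M\sim_\RR A+G$ with $A$ ample and $G\geq0$. Then $G-\Delta\sim_\RR M-A$ is $\RR$-Cartier. Put $\Gamma=\Delta+\epsilon(G-\Delta)$ with $0<\epsilon\ll1$. The pair $(X,\Gamma)$ is klt, and $-(K_X+\Gamma)\equiv(1-\epsilon)M+\epsilon A$ is ample.
\end{proof}

\subsubsection*{Classical results}
We quote three theorems.

\begin{theorem}[{Kawamata--Viehweg vanishing, \cite[Corollary 5.7.7]{Fuj17}}]\label{thm:KV}
Let $(X,\Delta)$ be a projective klt pair and $D$ a Cartier divisor such that $D-(K_X+\Delta)$ is nef and big. Then $H^q(X,D)=0$ for $q>0$.
\end{theorem}

\begin{theorem}[{Basepoint-free theorem, \cite[Theorem 3.3]{KM98}, \cite[Theorem 13.1]{Fuj11}}]\label{thm:bpf}
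Let $D$ be a nef Cartier divisor on a variety $X$ of Fano type. Then $|sD|$ is free for all integers $s\gg0$. Consequently, $D\sim f^*A$ for a contraction $f\colon X\to Y$ and an ample Cartier divisor $A$ on $Y$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{KO73}}]\label{thm:KO}
Let $A$ be an ample Cartier divisor on a projective variety $Y$ of dimension $d\geq1$. If $A^d=1$ and $h^0(Y,A)\geq d+1$, then $(Y,\OO_Y(A))\simeq(\PP^d,\OO(1))$.
\end{theorem}

By Theorem~\ref{thm:bpf}, each summand $M_i$ of a nef decomposition has a multiple that is linearly equivalent to a nonzero effective divisor. Hence
\begin{equation}\label{eq:positive}
M_i\cdot H^{\dim X-1}>0\qquad\text{for $H$ ample.}
\end{equation}

\section{A rounded inequality}\label{sec:rounded}

Fix a nef decomposition $\sum_{i=1}^km_iM_i$ of an $n$-dimensional pair $(X,\Delta)$. Its \emph{Hilbert polynomial} is
\[
P(t)=\chi\Big(X,\sum t_iM_i\Big),\qquad t\in\ZZ^k .
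\]
This is a polynomial of total degree at most $n$ \cite[Chapter I]{Kle66}.

For klt Fano varieties with $\Delta=0$, the following argument is due to Watanabe \cite[\S1.2 and \S3]{Wat26}. The degree bound for a polynomial vanishing at all but one point of a grid goes back to Alon and F\"uredi \cite{AF93}.

\begin{proposition}\label{prop:rounded}
Put $a_i=\lceil m_i\rceil-1$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P(t)=h^0(X,\sum t_iM_i)$ for all $t\in\ZZ^k$ such that $t_i\geq-a_i$ for every $i$;
\item $\sum a_i\leq n$, that is, $\sum\lceil m_i\rceil\leq n+k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a klt pair $(X,\Gamma)$ with $-(K_X+\Gamma)$ ample. As $a_i<m_i$, there is $0<\epsilon<1$ with $(1-\epsilon)m_i\geq a_i$ for all $i$. The boundary $\Delta_\epsilon=(1-\epsilon)\Delta+\epsilon\Gamma$ is klt. For $t$ as in (i), the divisor
\[
\sum t_iM_i-(K_X+\Delta_\epsilon)\equiv\sum\big(t_i+(1-\epsilon)m_i\big)M_i-\epsilon(K_X+\Gamma)
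\]
is ample. So (i) follows from Theorem~\ref{thm:KV}.

By (i) and \eqref{eq:positive}, we have $P(0)=1$, and $P$ vanishes at all other integral points of the box $\prod[-a_i,0]$. Let $\nabla_i$ be the difference operator $(\nabla_iQ)(t)=Q(t)-Q(t-e_i)$. Then $(\nabla_1^{a_1}\cdots\nabla_k^{a_k}P)(0)=1$. Each $\nabla_i$ lowers the degree, so $\sum a_i\leq\deg P\leq n$.
\end{proof}

\section{Proof of the Mukai-type theorem}\label{sec:main}

By Lemma~\ref{lem:translate}, the next statement gives Theorem~\ref{thm:main}(1) and the description of $X$, $\Delta$, and the $M_i$ in its equality case.

\begin{theorem}\label{thm:sigma}
Let $\sum m_jM_j$ be a nef decomposition of rank $\sigma$ of an $n$-dimensional pair $(X,\Delta)$. Then $\sum m_j\leq n+\sigma$. If equality holds, then $X$ is a product of $\sigma$ projective spaces of positive dimension, $\Delta=0$, and each $M_j$ is linearly equivalent to the pullback of a hyperplane from one factor.
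\end{theorem}

\begin{proof}
There are four steps.

\medskip

{\bf Step 1.} {\it We reduce to at most $\sigma$ summands and deduce the inequality.}

This is the usual argument for Carath\'eodory's theorem, cf.\ \cite[Proposition 3.1]{Wat26}. If there are more than $\sigma$ summands, take a nontrivial relation $\sum c_jM_j\equiv0$, with its sign chosen so that $\sum c_j\geq0$. By \eqref{eq:positive}, some $c_j$ is negative. Replace each $m_j$ by $m_j+\lambda c_j$, where $\lambda>0$ is the largest number that keeps all coefficients non-negative. This removes a summand and does not decrease the weight.

Repeating this, we reach a nef decomposition $\sum_{i=1}^lb_iL_i$ of $(X,\Delta)$ with $l\leq\sigma$. By Proposition~\ref{prop:rounded}(ii),
\[
\sum m_j\leq\sum b_i\leq\sum\lceil b_i\rceil\leq n+l\leq n+\sigma .
\]

For the rest of the proof, assume that $\sum m_j=n+\sigma$. Then $l=\sigma$, the $b_i$ are integers, and the numbers $a_i=b_i-1$ add up to $n$. Let $P$ be the Hilbert polynomial of the decomposition $\sum b_iL_i$.

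\medskip

{\bf Step 2.} {\it We perturb the boundary to show that}
\begin{equation}\label{eq:hilbert}
P(t)=\prod_{i=1}^l\binom{t_i+a_i}{a_i}.
\end{equation}

Let $t\in\ZZ^l$, and suppose that there is an effective divisor $D\sim\sum t_iL_i$. For $0<\epsilon\ll1$, the pair $(X,\Delta+\epsilon D)$ is klt, and
\[
-(K_X+\Delta+\epsilon D)\equiv\sum_{i=1}^l(b_i-\epsilon t_i)L_i
\]
is a nef decomposition of it. As the $b_i$ are integers with sum $n+l$, Proposition~\ref{prop:rounded}(ii) gives
\[
n+l\ \geq\ \sum\lceil b_i-\epsilon t_i\rceil\ =\ n+l+\#\{i\mid t_i<0\}.
\]
Hence $\sum t_iL_i$ has no nonzero section if some $t_i$ is negative.

Now fix $i$ and an integer $r$ with $1\leq r\leq a_i$. By Proposition~\ref{prop:rounded}(i), $P$ vanishes at every $t\in\ZZ^l$ with $t_i=-r$ and $t_h\geq0$ for $h\neq i$. These points are Zariski dense in the hyperplane $t_i=-r$, so $t_i+r$ divides $P$. We have found $\sum a_i=n$ pairwise non-proportional linear factors of $P$. Since $\deg P\leq n$ and $P(0)=1$, this proves \eqref{eq:hilbert}.

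\medskip

{\bf Step 3.} {\it We construct a birational morphism from $X$ to $Z=\prod_{i=1}^l\PP^{a_i}$.}

By Theorem~\ref{thm:bpf}, $L_i\sim f_i^*A_i$ for a contraction $f_i\colon X\to Y_i$ and an ample Cartier divisor $A_i$. As $L_i\not\equiv0$, the variety $Y_i$ is not a point. By Proposition~\ref{prop:rounded}(i) and \eqref{eq:hilbert},
\[
h^0(Y_i,sA_i)=h^0(X,sL_i)=\binom{s+a_i}{a_i}\qquad\text{for all }s\geq0 .
\]
So $\dim Y_i=a_i$, $A_i^{a_i}=1$, and $h^0(Y_i,A_i)=a_i+1$. By Theorem~\ref{thm:KO}, $Y_i\simeq\PP^{a_i}$ and $A_i$ is the hyperplane class.

Let $\pi=(f_1,\dots,f_l)\colon X\to Z$ and $H=\OO_Z(1,\dots,1)$. By \eqref{eq:hilbert}, we have $\chi(X,s\pi^*H)=\chi(Z,sH)$ for all $s$. Comparing leading coefficients gives $(\pi^*H)^n=H^n>0$. Thus $\pi$ is surjective of degree one.

\medskip

{\bf Step 4.} {\it We show that $\pi$ is an isomorphism, and we identify $\Delta$ and the $M_j$.}

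As at the end of the proof in \cite{EFG25}, we compare canonical divisors. Since $Z$ is smooth, $K_X=\pi^*K_Z+R$, where $R$ is effective and contains every $\pi$-exceptional prime divisor. On the other hand,
\[
K_X+\Delta\equiv-\sum(a_i+1)L_i\equiv\pi^*K_Z .
\]
So the effective divisor $R+\Delta$ is numerically trivial, and $R=\Delta=0$. The exceptional locus of a projective birational morphism onto a smooth variety is empty or of pure codimension one \cite[Corollary 2.63]{KM98}. Hence $\pi$ is an isomorphism.

Finally, each $M_j$ is now a nontrivial nef class on $Z$. Its multidegree consists of non-negative integers with some sum $d_j\geq1$. The corresponding sum for $-K_Z$ is $n+\sigma$. Therefore $\sum m_jd_j=n+\sigma=\sum m_j$, and every $d_j$ equals $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
By Theorem~\ref{thm:sigma} and $\sigma\leq\rho(X)$, it is enough to find a nef decomposition of $(X,0)$ of maximal weight. We recall the argument of \cite[Proposition 3.1]{Wat26}. The nef cone of $X$ is rational polyhedral \cite[Theorem 3.7]{KM98}, so by Gordan's lemma the monoid of nef Cartier classes has finitely many nonzero generators. Rewriting a decomposition in terms of these does not decrease its weight. The non-negative coefficient vectors expressing $-K_X$ in these generators form a closed set, which is bounded by \eqref{eq:positive}. So the maximum is attained.
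\end{proof}

\section{The bound by twice the dimension}\label{sec:2n}

We need a lower and an upper bound for the anticanonical degree of the base of a contraction. The first is a form of the known fact that a relative anti-log canonical divisor of a klt pair over a curve is never nef and big, see \cite[Theorem 3.1]{ADK08} and \cite[Theorem 5.1]{AD13}. The second is the classical argument that also underlies \cite[Proposition 3.2]{EFG25}. Both follow directly from vanishing.

\begin{lemma}\label{lem:base}
Let $Y$ be a normal projective variety of dimension $d\geq1$. Fix a very ample divisor $H$ on $Y$, and write $\deg D=D\cdot H^{d-1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $(X,\Delta)$ be a klt pair and $f\colon X\to Y$ a contraction. Suppose that $-(K_X+\Delta)\equiv N+f^*A$, where $N$ and $A$ are $\RR$-Cartier and $N$ is nef and big. Then $\deg A<\deg(-K_Y)$.
\item If $L$ is a nef and big Cartier divisor on $Y$, then $\deg(-K_Y)\leq(d+1)\deg L$.
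\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $C$ be the intersection of $d-1$ general members of $|H|$. It is a smooth connected curve in the smooth locus of $Y$. Let $W=f^{-1}(C)$. By Bertini's theorem, $W$ is normal, $(W,\Delta|_W)$ is klt, and $g=f|_W\colon W\to C$ is a contraction. The nef divisor $N|_W$ is big, because $W$ passes through a general point of $X$. By adjunction for $C$ and for $W$,
\[
g^*K_C-(K_W+\Delta|_W)\equiv N|_W+g^*\big((K_Y+A)|_C\big).
\]
If $\deg(K_Y+A)\geq0$, then this is nef and big, so $H^1(W,g^*K_C)=0$ by Theorem~\ref{thm:KV}. This is impossible, since the Leray spectral sequence embeds $H^1(C,K_C)\neq0$ into that group.

(ii) Let $\mu\colon Y'\to Y$ be a resolution. The polynomial $\chi(Y',K_{Y'}+s\mu^*L)$ has degree $d$, so it is nonzero at some $s\in\{1,\dots,d+1\}$. By Theorem~\ref{thm:KV}, its value there is $h^0(Y',K_{Y'}+s\mu^*L)$. Pushing forward, we see that $K_Y+sL$ is linearly equivalent to an effective divisor. Hence $\deg(-K_Y)\leq s\deg L\leq(d+1)\deg L$.
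\end{proof}

\begin{theorem}\label{thm:2n}
Let $\sum_{i=1}^km_iM_i$ be a nef decomposition of rank $\sigma$ of an $n$-dimensional pair $(X,\Delta)$. Then $\sum m_i\leq2n$. If equality holds, then $\sigma=n$, $X\simeq(\PP^1)^n$, and $\Delta=0$.
\end{theorem}

\begin{proof}
We use induction on $n$, and we may assume that $k\geq1$. Fix a klt pair $(X,\Gamma)$ with $-(K_X+\Gamma)$ ample.

\medskip

{\bf Step 1.} {\it We choose a contraction and bound the weight on its fiber.}

For a nonempty set $I\subset\{1,\dots,k\}$, let $f_I\colon X\to Y_I$ be the contraction that Theorem~\ref{thm:bpf} attaches to $\sum_{i\in I}M_i$. It contracts exactly the curves on which all $M_i$ with $i\in I$ are trivial. So $f_{I'}$ factors through $f_I$ whenever $\emptyset\neq I'\subset I$. In particular, every $M_i$ with $i\in I$ is pulled back from $Y_I$.

Let $d\geq1$ be the least dimension of the varieties $Y_I$, and let $I$ be maximal among the sets with $\dim Y_I=d$. Write $f\colon X\to Y$ for $f_I$. Let $F$ be a general fiber of $f$, and let $J$ be the complement of $I$.

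For $i\in I$, the morphism $Y\to Y_{\{i\}}$ is generically finite by the minimality of $d$. So $M_i\sim f^*A_i$ with $A_i$ nef, big, and Cartier. For $j\in J$, we have $M_j|_F\not\equiv0$. Otherwise $f_{I\cup\{j\}}$ would map $F$ to a point, giving $\dim Y_{I\cup\{j\}}=d$, against the maximality of $I$. Put
\[
A=\sum_{i\in I}m_iA_i,\qquad N=\sum_{j\in J}m_jM_j,\qquad\text{so that}\quad-(K_X+\Delta)\equiv N+f^*A .
\]

If $F$ is a point, then $J$ is empty. If not, the klt pair $(F,\Gamma|_F)$ shows that $F$ is of Fano type, and $N|_F$ is a nef decomposition of $(F,\Delta|_F)$, to which the inductive hypothesis applies. In both cases,
\begin{equation}\label{eq:fiber}
\sum_{j\in J}m_j\leq2(n-d).
\end{equation}

\medskip

{\bf Step 2.} {\it We bound the weight on the base.}

For $0<\epsilon<1$, the klt boundary $\Delta_\epsilon=(1-\epsilon)\Delta+\epsilon\Gamma$ satisfies
\[
-(K_X+\Delta_\epsilon)\equiv\big((1-\epsilon)N-\epsilon(K_X+\Gamma)\big)+f^*\big((1-\epsilon)A\big),
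\]
and the first summand on the right is ample. Apply Lemma~\ref{lem:base}(i) and let $\epsilon\to0$. Combining the result with Lemma~\ref{lem:base}(ii), we get
\[
\sum_{i\in I}m_i\deg A_i\leq\deg(-K_Y)\leq(d+1)\min_{i\in I}\deg A_i .
\]
The minimum is positive, so
\begin{equation}\label{eq:base}
\sum_{i\in I}m_i\leq d+1\leq2d .
\end{equation}
Adding \eqref{eq:fiber} and \eqref{eq:base} gives $\sum m_i\leq2n$.

\medskip

{\bf Step 3.} {\it We reduce the equality case to Theorem~\ref{thm:sigma}.}

Suppose that $\sum m_i=2n$. It is enough to prove that $\sigma\leq n$. Indeed, Theorem~\ref{thm:sigma} then gives $2n\leq n+\sigma\leq2n$, and its equality case applies with $n$ factors.

The claim is clear if $n=1$, so let $n\geq2$. Equality in \eqref{eq:base} means that $Y$ is a curve and $\sum_{i\in I}m_i=2$. Thus $\deg A\geq2\geq\deg(-K_Y)$, and $N$ is not big by Lemma~\ref{lem:base}(i). Equality in \eqref{eq:fiber} shows that $J\neq\emptyset$. By induction, it also shows that $F\simeq(\PP^1)^{n-1}$ and that $N|_F\equiv-K_F$ is ample.

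Since $N$ is not big, $\dim Y_J\leq n-1$. Since $N$ is pulled back from $Y_J$ and is ample on $F$, the morphism $F\to Y_J$ is finite, and therefore surjective. Hence $\rho(Y_J)\leq\rho(F)=n-1$. Every $M_i$ is pulled back from $Y$ or from $Y_J$, so $\sigma\leq\rho(Y)+\rho(Y_J)\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:translate}, Theorems~\ref{thm:sigma} and~\ref{thm:2n} apply, and they give (1) and (2). If equality holds in (2), then $\sigma=n$, so equality holds in (1) as well. If equality holds in (1), then $\sigma\leq n$ by (2), and Theorem~\ref{thm:sigma} gives the remaining assertions.
\end{proof}

\end{document}
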